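\documentclass[reqno]{amsart}

\usepackage{amssymb, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\I{{\mathcal I}}
\newcommand\eps{\varepsilon}
\newcommand\cc{{\mathsf c}}
\newcommand\sk{{\mathsf s}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Nonuniqueness for the defocusing sublinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave equation $u_{tt}-\Delta u+|u|^{p-1}u=0$ in $\R^N$ has a convex energy, and it has global weak solutions for every $p>0$. When $0<p<1$ the nonlinearity is monotone but not Lipschitz, and the usual arguments for uniqueness do not apply. We prove that uniqueness fails, for every such $p$ and in every dimension: there are arbitrarily small, compactly supported data in $C^2\times C^1$ from which a continuum of energy-conserving solutions emanates. The one-dimensional signum-Gordon equation ($p=0$) has Lipschitz data with the same property. For $N=1$ and $0<p<1$ we also prove that uniqueness and continuous dependence hold on a dense $G_\delta$ subset of the energy space, and that the resulting flow has no continuous extension to any nonempty open set.
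\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

We consider the question of uniqueness for real-valued solutions of the wave equation
\begin{equation} \label{NLW} \tag{NLW}
\begin{cases}
u_{tt}-\Delta u+f(u)=0, \\ u(0)=\varphi,\quad u_t(0)=\psi,
\end{cases}
\end{equation}
in $\R^N$, $N\ge 1$, when the restoring force is not Lipschitz at the origin. The model nonlinearity is
\begin{equation} \label{fModel}
g(u)=|u|^{p-1}u,\qquad 0<p<1 .
\end{equation}
We allow any $f$ such that
\begin{equation} \label{fHyp}
f\in C(\R),\qquad |f(u)|\le C(1+|u|),\qquad \lim_{u\to 0}\frac{f(u)}{g(u)}=1,
\end{equation}
so that, for instance, a mass term may be added. The model equation is invariant under $u\mapsto \ell^{-\beta}u(\ell t,\ell x)$, where
\begin{equation} \label{fBeta}
\beta=\frac{2}{1-p}=2+\beta p .
\end{equation}
The energy space is $X=(H^1\cap L^{p+1})(\R^N)\times L^2(\R^N)$. A \emph{solution} is a function $u$ with $(u,u_t)\in C([0,\infty),X)$ which has the given initial values and satisfies the equation in the sense of distributions. Its energy is
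\begin{equation*}
\frac12\int_{\R^N}(u_t^2+|\nabla u|^2)+\int_{\R^N}F(u),\qquad F(u)=\int_0^u f .
\end{equation*}

Strauss~\cite{Strauss} proved that global weak solutions exist whenever $f$ is continuous and $uf(u)\ge 0$. Their uniqueness is classical for energy-subcritical powers $p\ge 1$, see~\cite{Jorgens, GinibreV}. Cazenave and Haraux~\cite{CazenaveH} obtained uniqueness for a logarithmic nonlinearity, which just fails to be Lipschitz. To our knowledge, the sublinear range has remained undecided, even for $N=1$.

If the sign of $g$ is reversed, then a multiple of $t^\beta$ solves the equation with zero data, and nonuniqueness is no surprise. For the defocusing sign the simple tests point the other way. Conservation of energy shows that zero data produce only the zero solution, and that the ordinary differential equation $u''+g(u)=0$ has unique solutions. The corresponding heat equation is well posed, because $g$ is increasing. Nevertheless, we have the following result.

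\begin{thm} \label{eMain}
Let $N\ge 1$ and assume~\eqref{fModel}--\eqref{fHyp}. There are initial values $(\varphi_r,\psi_r)$, $0<r\le 1$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item \label{eMain:u}
$\varphi_r$ and $\psi_r$ are supported in $\{|x|\le r\}$ and are $C^\infty$ in $\{x_1\ne 0\}$. For every integer $1\le m<\beta$,
\begin{equation*}
\|\varphi_r\|_{C^m}+\|\psi_r\|_{C^{m-1}}\le Cr^{\beta-m}.
\end{equation*}
\item \label{eMain:d}
For every $t_0>0$ there are solutions $u^c$, $-1\le c\le 1$, of~\eqref{NLW} with initial values $(\varphi_r,\psi_r)$, no two of which coincide on $[0,t_0]\times\R^N$. Each of them is supported in $\{|x|\le r+t\}$ and has constant energy.
\item \label{eMain:t}
If $N=1$, then there exists $\chi_r\in C^\infty_c(\R)$ such that, whatever $\sigma_0,t_0>0$, one cannot choose solutions $u_\sigma$ on $[0,t_0]$ with initial values $(\varphi_r+\sigma\chi_r,\psi_r)$, $|\sigma|\le\sigma_0$, so that $\sigma\mapsto u_\sigma(t,x)$ is continuous for all $(t,x)$.
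\end{enumerate}
\end{thm}

Since $\beta>2$, these data always belong to $C^2\times C^1$, and their regularity tends to infinity as $p\to 1$. By~\eqref{eMain:d}, conservation of energy and finite speed of propagation do not single out a solution. By~\eqref{eMain:t}, in dimension one no other selection rule can give a continuous flow.

The limiting case $p=0$ is the signum-Gordon equation, which is studied in field theory because of its compactly supported oscillons, see e.g.~\cite{ArodzKT}. Here $X$ is defined with $p=0$ and $F(u)=|u|$.

\begin{thm} \label{eSign}
Let $N=1$ and $f(u)=\sign u$, with $\sign 0=0$. The conclusions of Theorem~$\ref{eMain}$ hold with $\beta=2$. Moreover, $(\varphi_r,\psi_r)\in W^{2,\infty}\times W^{1,\infty}$.
\end{thm}

In dimension one we complement Theorem~\ref{eMain} by showing that, in the sense of category, the model equation is well posed.

\begin{thm} \label{eGen}
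Let $N=1$ and let $f=g$ be given by~\eqref{fModel}. There is a dense $G_\delta$ subset ${\mathcal G}$ of $X$ such that~\eqref{NLW} has exactly one solution $u$ for each $(\varphi,\psi)\in{\mathcal G}$. If $(\varphi_n,\psi_n)\to(\varphi,\psi)\in{\mathcal G}$ in $X$ and $u_n$ is any solution with initial values $(\varphi_n,\psi_n)$, then $(u_n,\partial_tu_n)\to(u,\partial_tu)$ in $C([0,t_0],X)$ for all $t_0>0$.
\end{thm}

The exceptional set is dense too.

\begin{cor} \label{eCor}
Under the assumptions of Theorem~$\ref{eMain}$, the initial values which have a continuum of solutions with constant energy are dense in $X$. Under the assumptions of Theorem~$\ref{eGen}$, if $O\subset X$ is open and nonempty and $t_0>0$, then the flow on ${\mathcal G}\cap O$ has no continuous extension $O\to C([0,t_0],X)$.
\end{cor}

Few examples of nonuniqueness for semilinear wave equations seem to be known. Qu and Zhang~\cite{QuZ} recently gave one in a class of singular weak solutions. The solutions of Theorem~\ref{eMain} have finite energy, and they are $C^1$ in the cone where we show that they differ. The result closest to Theorem~\ref{eGen} is due to Bechtold, Harang and Rana~\cite{BechtoldHR}. They solve the characteristic Cauchy problem with a singular nonlinearity when the data are sufficiently irregular, for example rough fractional Brownian paths. Such paths do not have locally finite energy.

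The proof of Theorem~\ref{eMain} is one-dimensional and rests on the instability of the spatially homogeneous periodic solution. This parametric resonance is well known for smooth nonlinearities, see~\cite{JonesMMP} and the references therein. Since $p<1$, smaller oscillations are faster, so infinitely many unstable regions fit in any neighborhood of a point. We place them in characteristic rectangles whose sizes decrease geometrically. In the domain of influence of a small rectangle, away from two thin strips, the only trace of that rectangle is one number: the value of $u$ at its upper corner. The next rectangle amplifies this number. After rescaling, the corner values of \emph{every} solution satisfy
\begin{equation*}
|s_j-\mu s_{j+1}|\le\delta\quad\text{whenever}\quad |s_{j+1}|\le\delta ,
\end{equation*}
where $|\mu|=3$, and the intermediate value theorem does the rest. It remains to produce the required characteristic data from Cauchy data. For this we add large, rapidly oscillating outgoing waves, which average out the nonlinearity outside the light cone (Lemma~\ref{eScreen}).

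The principle that an instability present at all small scales causes nonuniqueness comes from fluid mechanics: see Jia and \v{S}ver\'ak~\cite{JiaS} and Vishik~\cite{Vishik}, and Coiculescu and Palasek~\cite{CoiculescuP} for a cascade through lacunary scales. We pass from linear to nonlinear growth by the bootstrap argument of Guo and Strauss~\cite{GuoS}. The proof of Theorem~\ref{eGen} combines the category argument of Orlicz~\cite{Orlicz} with the idea that an irregular perturbation can restore uniqueness~\cite{CatellierG, BechtoldHR}.

Several questions are left open. Our data vanish at the origin to the scale-invariant order $\beta$, and we do not know whether uniqueness can fail for $C^\infty$ data. Theorem~\ref{eGen} relies on a criterion which is specific to $N=1$, and its proof does not cover $p=0$. Finally, one would like to know the exact modulus of continuity of $f$, between the logarithmic case and the powers, at which uniqueness is lost.

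Section~\ref{Linear} deals with the linearized equation and Section~\ref{Ampl} with the amplification in one rectangle. Theorems~\ref{eMain}, \ref{eSign} and~\ref{eGen} are proved in Sections~\ref{ProofMain}, \ref{ProofSign} and~\ref{ProofGen}, respectively, and Corollary~\ref{eCor} in Section~\ref{ProofCor}.

\medskip
\noindent {\bf Notation.}\quad
When $N=1$ we use the coordinates $z=(\xi,\eta)$, where $\xi=(t+x)/2$ and $\eta=(t-x)/2$. Thus $\partial_t^2-\partial_x^2=\partial_\xi\partial_\eta$, and the time of $z$ is $t(z)=\xi+\eta$. We set
\begin{equation*}
D(z)=\{\xi'\le\xi,\ \eta'\le\eta,\ \xi'+\eta'\ge 0\},\qquad
\I H(z)=\iint_{D(z)}H\,d\xi'd\eta' .
\end{equation*}
For $\xi,\eta\ge0$ we also set
\begin{equation*}
\Pi(z)=[0,\xi]\times[0,\eta],\qquad JH(z)=\iint_{\Pi(z)}H\,d\xi'd\eta' .
\end{equation*}
A solution of~\eqref{NLW} is continuous and satisfies d'Alembert's formula $u=u^0-\I f(u)$, where $u^0$ is the free wave with the same initial values. On a given triangle, $\I H$ is Lipschitz with constant at most $C\sup|H|$, and it is $C^1$ if $H$ is continuous. If $h$ is globally Lipschitz, then $u=u^0-\I h(u)$ has a unique continuous solution, which depends continuously on $u^0$. Gronwall's lemma, applied to $t\mapsto\sup_{t(z)\le t}|w(z)|$, shows that
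\begin{equation} \label{fGron}
w\in L^\infty,\quad 0\le V\in L^1,\quad |w|\le\I(V|w|)\quad\Longrightarrow\quad w=0 .
\end{equation}
We write $\langle k\rangle=(1+k^2)^{1/2}$. In Sections~\ref{Linear} and~\ref{Ampl}, the constants $C$ and $c_0>0$ depend only on $p$.

\section{Linearization at the periodic solution} \label{Linear}

We will use the inequalities
\begin{gather}
|g(u+w)-g(u)|\le 2|u|^{-\nu}|w|^{p+\nu},\qquad 0\le\nu\le 1-p, \label{fGu} \\
|g(u+w)-g(u)-g'(u)w|\le C|u|^{\frac p2-1}|w|^{1+\frac p2}. \label{fGd}
\end{gather}
By homogeneity it suffices to check them for $u=1$. In that case the left-hand sides are at most $2\min\{|w|,|w|^p\}$ and $C\min\{|w|,w^2\}$, respectively.

Let $U$ be the solution of $U''+g(U)=0$ with $U(0)=0$ and $U'(0)=1$. We have $U'^2+\frac{2}{p+1}|U|^{p+1}=1$, so that
\begin{equation} \label{fTrans}
|U|\le 1,\qquad\text{and}\qquad |U'|\ge\tfrac12\ \text{ where }\ |U|\le\tfrac14 .
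\end{equation}
If $\tau$ is the first positive zero of $U$, then $U(\tau-t)=U(t)$ and $U(t+\tau)=-U(t)$. The zeros of $U$ are simple. Hence $\int_0^t|U|^{-\theta}\le C_\theta(1+t)$ for $0\le\theta<1$, and the potential
\begin{equation*}
q(t)=g'(U(t))=p|U(t)|^{p-1}
\end{equation*}
is locally integrable. It is $\tau$-periodic and $q(\tau-t)=q(t)$. For $k\in\R$, let $\cc_k$ and $\sk_k$ be the solutions of Hill's equation
\begin{equation} \label{fHill}
y''+(k^2+q)y=0
\end{equation}
with $\cc_k(0)=\sk_k'(0)=1$ and $\cc_k'(0)=\sk_k(0)=0$.

\begin{lem} \label{eHill}
There exist $\lambda>0$ and $k_0\in\R$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item \label{eHill:u}
If $k\in\R$ and $y$ solves~\eqref{fHill} with $y(s)=0$, $y'(s)=1$, then
\begin{equation*}
\langle k\rangle|y(t)|\le C(1+t-s)e^{\lambda(t-s)}\quad\text{for } t\ge s .
\end{equation*}
\item \label{eHill:d}
$|\sk_{k_0}(T)|\ge c_0e^{\lambda T}$ whenever $T$ is a positive multiple of $\tau$.
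\end{enumerate}
\end{lem}

\begin{proof}
Let $M_k$ be the matrix which maps $(y,y')(0)$ to $(y,y')(\tau)$. Its determinant is $1$, so its spectral radius $\varrho(k)$ is at least $1$. The function $\sk_k(\tau-t)$ solves~\eqref{fHill}. Evaluating its Wronskian with $\cc_k$ at $0$ and at $\tau$, we find $\cc_k(\tau)=\sk_k'(\tau)$. Therefore the half-trace $d_k$ of $M_k$ satisfies
\begin{equation} \label{fTrace}
d_k^2-1=\sk_k(\tau)\,\cc_k'(\tau).
\end{equation}
A direct computation using~\eqref{fBeta} gives $\cc_0=U'$ and $(\beta-1)\sk_0=\beta U-tU'$. In particular, $\sk_0(\tau)=\tau/(\beta-1)>0$. Next, $(\cc_k'U'-\cc_kU'')'=-k^2\cc_kU'$. Since $U'(\tau)=-1$ and $U''(0)=U''(\tau)=0$, it follows that
\begin{equation*}
\cc_k'(\tau)=k^2\int_0^\tau\cc_kU' .
\end{equation*}
The integral tends to $\int_0^\tau U'^2>0$ as $k\to0$. By~\eqref{fTrace}, $|d_k|>1$, that is $\varrho(k)>1$, for small $k\ne0$.

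We measure $(y,y')$ by the norm $e=(\langle k\rangle^2|y|^2+|y'|^2)^{1/2}$. Along solutions, $|(e^2)'|\le\langle k\rangle^{-1}|1-q|e^2$. Thus the propagator over any interval of length at most $\tau$ has norm at most $\exp(C/\langle k\rangle)$. In particular, $\varrho(k)\to1$ as $|k|\to\infty$. The continuous function $\varrho$ therefore attains its maximum at some $k_0$, and $\varrho(k_0)=e^{\lambda\tau}$ with $\lambda>0$. Writing $M_k$ in triangular form in an orthonormal basis, we obtain $\|M_k^n\|\le C(1+n)e^{\lambda n\tau}$ uniformly in $k$. This proves~\eqref{eHill:u}.

Finally, let $\mu_0$ be the eigenvalue of $M_{k_0}$ of modulus $e^{\lambda\tau}$. By the Cayley--Hamilton theorem,
\begin{equation*}
\sk_{k_0}(n\tau)=\sk_{k_0}(\tau)\,\frac{\mu_0^n-\mu_0^{-n}}{\mu_0-\mu_0^{-1}} .
\end{equation*}
Since $\sk_{k_0}(\tau)\ne0$ by~\eqref{fTrace}, this proves~\eqref{eHill:d}.
\end{proof}

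We now regard $q$ as a function of $z$ through $t(z)$. If $h$ is locally bounded and Borel measurable in the quadrant $\{\xi,\eta\ge0\}$, then the Volterra equation
\begin{equation} \label{fVolt}
y+J(qy)=h
\end{equation}
has a unique locally bounded solution, given by the Neumann series. Let $R$ be the solution for $h=1$. It is continuous and equals $1$ on the axes.

\begin{lem} \label{eRiem}
The solution of~\eqref{fVolt} satisfies
\begin{equation} \label{eRiem:u}
e^{-\lambda t(z)}|y(z)|\le C(1+t(z))^3\sup_{z'\in\Pi(z)}e^{-\lambda t(z')}|h(z')| .
\end{equation}
If $T$ is a positive multiple of $\tau$, then
\begin{equation} \label{eRiem:d}
\max_{t(z)=T}|R(z)|\ge c_0T^{-1}e^{\lambda T}.
\end{equation}
\end{lem}

\begin{proof}
The value $y(z)$ depends only on the restriction of $h$ to $\Pi(z)$, so we may assume that $h=0$ outside $\Pi(z)$. Extend $y$ and $h$ by $0$ outside the quadrant. Then $Z=y-h=-\I(qy)$ solves $Z_{tt}-Z_{xx}+qZ=-qh$ with zero initial values. We take the Fourier transform in $x$ and use Duhamel's formula, Lemma~\ref{eHill}~\eqref{eHill:u} and Plancherel's theorem. This gives
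\begin{equation*}
\|Z(t)\|_{H^1(\R)}\le C\int_0^t(1+t-s)e^{\lambda(t-s)}q(s)\|h(s)\|_{L^2(\R)}\,ds .
\end{equation*}
Since $\|h(s)\|_{L^2}\le(2s)^{1/2}\|h(s)\|_{L^\infty}$ and $H^1(\R)\hookrightarrow L^\infty(\R)$, estimate~\eqref{eRiem:u} follows.

Extended by $0$, the function $R$ satisfies $R=1_{\{|x|\le t\}}-\I(qR)$. Its Fourier transform in $x$ therefore satisfies
\begin{equation*}
\widehat R(t,k)=2\,\frac{\sin kt}{k}-\int_0^t\frac{\sin k(t-s)}{k}\,q(s)\widehat R(s,k)\,ds ,
\end{equation*}
so that $\widehat R(t,k)=2\sk_k(t)$. As $|\widehat R(T,k_0)|\le2T\max_{t(z)=T}|R(z)|$, estimate~\eqref{eRiem:d} follows from Lemma~\ref{eHill}~\eqref{eHill:d}.
\end{proof}

\section{Amplification in a characteristic rectangle} \label{Ampl}

Let $T$ be a large multiple of $\tau$, and let $z_T$ be a point where the maximum in~\eqref{eRiem:d} is attained. Since $|R(z_T)|>1$, both coordinates of $z_T$ are positive. We define $\eps$ and $\mu$ by
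\begin{equation} \label{fEps}
\eps^\beta|R(z_T)|=3,\qquad \mu=\eps^\beta R(z_T)\in\{-3,3\}.
\end{equation}
By~\eqref{eRiem:d},
\begin{equation} \label{fEpsb}
\eps^\beta e^{\lambda T}\le CT .
\end{equation}
In particular, any positive power of $\eps$ decays faster than any power of $T$ as $T\to\infty$. We set
\begin{equation} \label{fPar}
\delta=\eps^{\frac12},\qquad B=\eps^{-\frac14},\qquad\kappa=\eps^{\beta+1}.
\end{equation}
Let $P=(a,b)=z_T/(1-\eps)$, so that $0<a,b\le2T$, and let $Q=\Pi(P)$. The rectangle $Q$ is the union of $\eps Q$ and of $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$, where
\begin{equation*}
\Sigma_1=[0,\eps a]\times[\eps b,b],\quad
\Sigma_2=[\eps a,a]\times[0,\eps b],\quad
\Sigma_3=[\eps a,a]\times[\eps b,b].
\end{equation*}
We denote by $\pi(\xi,\eta)=(\min\{\xi,\eps a\},\min\{\eta,\eps b\})$ the projection of $Q$ onto $\eps Q$.

The first lemma provides a solution which vanishes in $\eps Q$ and is the periodic solution in $\Sigma_3$.

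\begin{lem} \label{eBase}
If $T$ is large, then there exists $v\in C(Q)$ such that $|v|\le2$, $v=0$ in $\eps Q$, $v(z)=U(t(z-\eps P))$ in $\Sigma_3$, and
\begin{equation} \label{eBase:u}
v+Jg(v)=\Psi,\qquad\text{where }\ \Psi(\xi,\eta)=v(\xi,0)+v(0,\eta).
\end{equation}
Moreover, $v(P)=0$ and
\begin{equation} \label{eBase:d}
|\{z\in\Sigma_1\cup\Sigma_2;\ |v(z)|\le\alpha\}|\le CT^2\eps\alpha\quad\text{for all }\alpha>0 .
\end{equation}
\end{lem}

\begin{proof}
Let ${\mathcal Y}$ be the set of $y\in C(\Sigma_1)$ which are bounded by $1/8$ and are $1/8$-Lipschitz in $\eta$. For $y\in{\mathcal Y}$, set $v=U(\eta-\eps b)+y$ and fix $\xi$. By~\eqref{fTrans}, the set of $\eta$ where $|v|<1/8$ is covered by at most $CT$ intervals, on each of which $v$ is monotone with slope at least $1/4$ in absolute value. Thus~\eqref{eBase:d} holds in $\Sigma_1$ for every $y\in{\mathcal Y}$. The map
\begin{equation} \label{fStrip}
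y\mapsto\int_\xi^{\eps a}\!\int_{\eps b}^\eta g(v)
\end{equation}
is continuous and compact. Its values and their $\eta$-derivatives are bounded by $CT^2\eps$, so it maps ${\mathcal Y}$ into itself. By Schauder's theorem it has a fixed point, which defines $v$ in $\Sigma_1$. We define $v$ in $\Sigma_2$ symmetrically.

The four definitions of $v$ agree on the common sides. In each of the four pieces, the mixed difference of $v$ over a rectangle is the integral of $-g(v)$ over that rectangle. Adding these identities, we obtain~\eqref{eBase:u}. Finally, $v(P)=U(T)=0$.
\end{proof}

Since $p>0$, estimate~\eqref{eBase:d} implies that
\begin{equation} \label{fInt}
\iint_{\Sigma_1\cup\Sigma_2}|v|^{p-1}\le CT^2\eps .
\end{equation}
The next lemma is the main step. It assumes very little about $u$ in $\eps Q$.

\begin{lem} \label{eAmpl}
The following holds if $T$ is large. Let $u\in C(Q)$ satisfy
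\begin{equation} \label{eAmpl:u}
|u-u\circ\pi-\Psi+J(1_\Sigma\,g(u))|\le\kappa\quad\text{in }Q .
\end{equation}
Suppose that $|u|\le B\eps^\beta$ in $\eps Q$ and that $u(\eps P)=s\eps^\beta$ with $|s|\le\delta$. Then
\begin{equation*}
|u(P)-\mu s|\le\delta .
\end{equation*}
\end{lem}

\begin{proof}
Let $w=u-v$. Since $g(v)=0$ in $\eps Q$, it follows from~\eqref{eBase:u} and~\eqref{eAmpl:u} that
\begin{equation} \label{fDiff}
w=u\circ\pi+e-J[1_\Sigma(g(u)-g(v))],\qquad|e|\le\kappa .
\end{equation}

We first treat the strips. Let $j\in\{1,2\}$ and $m_j=\max_{\Sigma_j}|w|$. If $z\in\Sigma_j$, then $\Pi(z)\cap\Sigma\subset\Sigma_j$ up to a null set. By~\eqref{fGu} with $\nu=1-p$ and by~\eqref{fInt},
\begin{equation} \label{fStripb}
\iint_{\Sigma_j}|g(u)-g(v)|\le CT^2\eps m_j .
\end{equation}
Hence $m_j\le B\eps^\beta+\kappa+CT^2\eps m_j$, and so $m_j\le4B\eps^\beta$. The right-hand side of~\eqref{fStripb} is therefore at most $CT^2\eps^{\beta+3/4}$.

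In $\Sigma_3$ we have $u\circ\pi=s\eps^\beta$. We translate $\eps P$ to the origin, so that $\Sigma_3$ becomes $\Pi(z_T)$ and $v$ becomes $U(t(z))$. In the new coordinates, \eqref{fDiff} reads
\begin{equation} \label{fCell}
w=s\eps^\beta+e_1-J[g(u)-g(U)],\qquad|e_1|\le CT^2\eps^{\beta+\frac34}.
\end{equation}
Setting ${\mathcal N}=g(U+w)-g(U)-qw$ and $y=w-s\eps^\beta R$, we obtain
\begin{equation*}
y+J(qy)=e_1-J{\mathcal N}.
\end{equation*}
For $0\le t\le T$, let
\begin{equation*}
W(t)=\max\{e^{\lambda(T-t(z))}|w(z)|;\ z\in\Pi(z_T),\ t(z)\le t\}.
\end{equation*}
This function is continuous, and $W(0)\le CT\delta$ by~\eqref{fEpsb}. Let $t(z)\le t$. By~\eqref{fGd},
\begin{equation*}
e^{\lambda(T-t(z))}|J{\mathcal N}(z)|
\le CW(t)^{1+\frac p2}\int_0^{T}t'|U(t')|^{\frac p2-1}dt'
\le CT^2W(t)^{1+\frac p2}.
\end{equation*}
Also, $e^{\lambda T}|e_1|\le CT^3\eps^{3/4}$ by~\eqref{fEpsb}. Applying~\eqref{eRiem:u}, we find
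\begin{equation} \label{fBoot}
e^{\lambda(T-t(z))}|w(z)-s\eps^\beta R(z)|\le C\bigl(T^6\eps^{\frac34}+T^5W(t)^{1+\frac p2}\bigr).
\end{equation}
On the other hand, \eqref{eRiem:u} with $h=1$ and~\eqref{fEpsb} give
\begin{equation*}
e^{\lambda(T-t(z))}|s\eps^\beta R(z)|\le CT^4\delta .
\end{equation*}

Suppose that $W(t)\le T^5\delta$. Since $\delta=\eps^{1/2}$ is exponentially small, the right-hand side of~\eqref{fBoot} is then at most $\delta/2$ for large $T$. Therefore $W(t)\le CT^4\delta+\delta/2<T^5\delta$. By continuity, $W\le T^5\delta$ on all of $[0,T]$. We conclude by taking $z=z_T$ in~\eqref{fBoot} and using~\eqref{fEps} and $v(P)=0$.
\end{proof}

\section{Proof of Theorem~$\ref{eMain}$} \label{ProofMain}

We now fix $T$ so large that Lemmas~\ref{eBase} and~\ref{eAmpl} hold, that $B\ge8$, and that
\begin{equation} \label{fChoice}
m>9+8T^2(1+(3m)^p)\quad\text{for all } m\ge B/4 .
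\end{equation}
This is possible because the inequality holds for $m\ge CT^\beta$. From now on, constants may depend on $T$.

We begin by defining a free wave which reproduces $\Psi$ at every scale $\eps^j$. Let $\widetilde\theta_1$ be the function on $[0,\infty)$ determined by
\begin{equation*}
\widetilde\theta_1(\eps\xi)=\eps^\beta\widetilde\theta_1(\xi),\qquad
\widetilde\theta_1(\xi)=v(\xi,0)+\frac{\eps^\beta}{1-\eps^\beta}\,v(a,0)\ \text{ for }\eps a\le\xi\le a .
\end{equation*}
The two conditions are compatible because $v(\eps a,0)=0$. The function $\widetilde\theta_1$ is continuous, and
\begin{equation} \label{fTheta}
\widetilde\theta_1(\xi)-\widetilde\theta_1(\min\{\xi,\eps a\})=v(\xi,0)\quad\text{for }0\le\xi\le a .
\end{equation}
It is the product of $\xi^\beta$ and a periodic function of $\log\xi$. Mollifying that periodic function, we obtain $\theta_1$ with the same scaling property, smooth on $(0,\infty)$, such that $|\theta_1-\widetilde\theta_1|\le\kappa/9$ and $|\theta_1|\le4$ on $[0,a]$. We define $\theta_2$ on $[0,\infty)$ in the same way, using $v(0,\cdot)$ and $b$. For $s<0$ we set
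\begin{equation} \label{fOsc}
\theta_1(s)=\theta_2(s)=A(s):=\Lambda|s|^\beta\sin(\omega\log|s|),
\end{equation}
where $\Lambda,\omega>0$ will be chosen large, with $\omega\log\eps\in2\pi\Z$. The free wave $\Theta(\xi,\eta)=\theta_1(\xi)+\theta_2(\eta)$ satisfies
\begin{equation} \label{fScal}
\Theta(\eps z)=\eps^\beta\Theta(z),\qquad|\theta_j^{(m)}(s)|\le C_m|s|^{\beta-m}\quad(s\ne0,\ m\ge0).
\end{equation}

Let $D=D(P)$ and $0<\gamma\le1$. We say that $u\in C(D)$ is a \emph{$\gamma$-solution with shift $\sigma$} if $|\sigma|\le B/2$ and
\begin{equation} \label{fGam}
u=\Theta+\sigma-\I H,\qquad|H-g(u)|\le\gamma(1+|u|^p),
\end{equation}
for some measurable $H$. The triangle $D$ is the union of $Q$ and of the two triangles $D(0,b)$ and $D(a,0)$, which lie outside the light cone of the origin. The following lemma says that the nonlinearity has almost no effect in these two triangles. We prove it at the end of the section.

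\begin{lem} \label{eScreen}
One can choose $\Lambda$ and $\omega$ so that, for all sufficiently small $\gamma$, every $\gamma$-solution satisfies $|\I H|\le\kappa/9$ in $D(0,b)\cup D(a,0)$.
\end{lem}

We fix such $\Lambda$, $\omega$ and $\gamma$, and we require in addition that $ab\gamma(1+B^p)\le\kappa/9$.

\begin{lem} \label{eGam}
If $u$ is a $\gamma$-solution with shift $\sigma$, then $|u-\sigma|\le B/4$ in $Q$, and $u$ satisfies~\eqref{eAmpl:u}.
\end{lem}

\begin{proof}
For $z\in Q$ we have
\begin{equation} \label{fDec}
u(z)=\sigma+\theta_1(\xi)+\theta_2(\eta)-\I H(\xi,0)-\I H(0,\eta)-JH(z).
\end{equation}
Let $m=\max_Q|u-\sigma|$. If $m\ge B/4$, then $|u|\le3m$ and $|H|\le2(1+(3m)^p)$ in $Q$. By~\eqref{fDec} and Lemma~\ref{eScreen}, $m\le9+8T^2(1+(3m)^p)$, which contradicts~\eqref{fChoice}. Thus $m<B/4$, and in particular $|u|\le B$ in $Q$.

We now subtract~\eqref{fDec} at $\pi z$ from~\eqref{fDec} at $z$, and we use~\eqref{fTheta} and the identity $JH(z)-JH(\pi z)=J(1_\Sigma H)(z)$. The expression in~\eqref{eAmpl:u} becomes a sum of nine terms: four values of $\theta_j-\widetilde\theta_j$, four values of $\I H$ on the axes, and $J[1_\Sigma(g(u)-H)]$. Each of them is at most $\kappa/9$ in absolute value.
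\end{proof}

Next, we iterate Lemma~\ref{eAmpl} through the scales. Let $\sigma_n=B\eps^{n\beta}/2$.

\begin{lem} \label{eChain}
Let $0\le k<n$ be integers, and let $h\in C(\R)$ satisfy
\begin{equation} \label{eChain:u}
|h(u)-g(u)|\le\gamma(|u|^p+\eps^{n\beta p})\quad\text{for all }u\in\R .
\end{equation}
For $|\sigma|\le\sigma_n$, let $u_\sigma\in C(\eps^kD)$ be a solution of
\begin{equation} \label{eChain:d}
u_\sigma=\Theta+\sigma-\I h(u_\sigma),
\end{equation}
and suppose that $\sigma\mapsto u_\sigma(z)$ is continuous for every $z$. Then for every $c\in[-1,1]$ there exists $|\sigma|\le\sigma_n$ such that $u_\sigma(\eps^kP)=c\delta\eps^{k\beta}$.
\end{lem}

\begin{proof}
For $k\le j\le n$, set $u_{\sigma,j}(z)=\eps^{-j\beta}u_\sigma(\eps^jz)$ and $s_j(\sigma)=u_{\sigma,j}(P)$. By~\eqref{fBeta}, \eqref{fScal} and~\eqref{eChain:u}, $u_{\sigma,j}$ is a $\gamma$-solution with shift $\eps^{-j\beta}\sigma$, the corresponding $H$ being $\eps^{-j\beta p}h(\eps^{j\beta}u_{\sigma,j})$. Lemma~\ref{eGam} therefore applies to each $u_{\sigma,j}$. For $j=n$ it gives
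\begin{equation} \label{fStart}
s_n(\sigma_n)\ge B/4>\delta,\qquad s_n(-\sigma_n)\le-B/4<-\delta .
\end{equation}
For $j<n$ we have $u_{\sigma,j}(\eps z)=\eps^\beta u_{\sigma,j+1}(z)$. Thus $|u_{\sigma,j}|\le B\eps^\beta$ in $\eps Q$ and $u_{\sigma,j}(\eps P)=\eps^\beta s_{j+1}(\sigma)$. By Lemma~\ref{eAmpl},
\begin{equation} \label{fRec}
|s_{j+1}(\sigma)|\le\delta\quad\Longrightarrow\quad|s_j(\sigma)-\mu s_{j+1}(\sigma)|\le\delta .
\end{equation}

We show by downward induction that $s_j$ maps some compact interval $I_j$ onto $[-\delta,\delta]$. For $j=n$ this follows from~\eqref{fStart} and continuity. If $I_{j+1}$ exists, then~\eqref{fRec} and $|\mu|=3$ show that $s_j$ takes a value $\ge2\delta$ and a value $\le-2\delta$ on $I_{j+1}$. Hence $I_{j+1}$ contains a suitable $I_j$. The case $j=k$ is the assertion of the lemma.
\end{proof}

The last ingredient is the extension of a local solution to a global one.

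\begin{lem} \label{eExt}
Let $N\ge1$ and let $(\varphi,\psi)\in X$ be supported in $\{|x|\le r_0\}$. Let $K=\{0\le t\le\bar t-|x-\bar x|\}$ be a cone whose base lies in that ball, and let $w\in C^1(K)$ solve~\eqref{NLW} in $K$. Then~\eqref{NLW} has a solution $u$ which equals $w$ in $K$, is supported in $\Gamma=\{|x|\le r_0+t\}$, and has constant energy.
\end{lem}

\begin{proof}
Consider the equation
\begin{equation} \label{fExt}
u_{tt}-\Delta u+H(u)=0,\qquad H(u)=1_Kf(w)+1_{\Gamma\setminus K}f(u).
\end{equation}
Given $u\in C([0,1],L^2)$, let $\Phi(u)$ be the solution of the linear wave equation with source $-H(u)$ and initial values $(\varphi,\psi)$. It is supported in $\Gamma$. By~\eqref{fHyp} and the energy estimate, $\Phi$ is continuous on $C([0,1],L^2)$ and
\begin{equation*}
\|\Phi(u)(t)\|_{H^1}+\|\partial_t\Phi(u)(t)\|_{L^2}\le C+C\int_0^t\|u(s)\|_{L^2}\,ds .
\end{equation*}
Hence $\Phi$ is compact, and it preserves the set $\{\|u(t)\|_{L^2}\le Me^{Mt}\}$ if $M$ is large. Schauder's theorem gives a solution of~\eqref{fExt} on $[0,1]$. Repeating the argument on $[1,2]$, $[2,3]$, and so on, we obtain a global one.

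In $K$, the function $u-w$ is a free wave with zero initial values, so $u=w$ there. Outside $\Gamma$ we have $f(u)=f(0)=0$. Thus $H(u)=f(u)$ everywhere, and $u$ solves~\eqref{NLW}. Finally, $u\in C^1([0,\infty),L^2)$ and $u$ is supported in $\Gamma$, so $\frac{d}{dt}\int F(u)=\int f(u)u_t$ by~\eqref{fHyp}. Conservation of energy now follows from the linear energy identity.
\end{proof}

We can now prove the theorem. Fix $\chi\in C_c^\infty(\R^N)$, supported in the unit ball and equal to $1$ for $|x|\le1/2$. Regarding $\Theta$ as a function of $(t,x_1)$, we set
\begin{equation*}
\chi_r(x)=\chi(x/r),\qquad\varphi_r=\chi_r\,\Theta(0,x_1),\qquad\psi_r=\chi_r\,\partial_t\Theta(0,x_1).
\end{equation*}
Property~\eqref{eMain:u} of the theorem follows from~\eqref{fScal}.

By~\eqref{fHyp}, there exists $u_*>0$ such that $|f(u)-g(u)|\le\gamma|u|^p$ for $|u|\le u_*$. Let $\widetilde f=f$ on $[-u_*,u_*]$ and $\widetilde f(u)=g(u)f(\pm u_*)/g(\pm u_*)$ for $\pm u\ge u_*$. Then $\widetilde f$ is uniformly continuous and $|\widetilde f(u)-g(u)|\le\gamma|u|^p$ for all $u$. If $h=f$ or $h=\widetilde f$, then every continuous solution of~\eqref{eChain:d} in $\eps^kD$ satisfies
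\begin{equation*}
\max|u_\sigma|\le C\eps^{k\beta}+|\sigma|+C\eps^{2k}(1+\max|u_\sigma|).
\end{equation*}
Thus, for $k$ large and $|\sigma|\le u_*/2$, such a solution is bounded by $u_*$, and the two equations have the same solutions in $\eps^kD$. Given $r$ and $t_0$, we fix such a $k$ for which also $\bar t:=\eps^k(a+b)\le\min\{t_0,r/4\}$.

Let $c\in[-1,1]$. For $n>k$, choose a globally Lipschitz function $h_n$ with $|h_n-\widetilde f|\le\gamma\eps^{n\beta p}$. For $h=h_n$, equation~\eqref{eChain:d} has a unique solution, which depends continuously on $\sigma$. Lemma~\ref{eChain} provides $|\sigma^{(n)}|\le\sigma_n$ and $w_n\in C(\eps^kD)$ such that
\begin{equation*}
w_n=\Theta+\sigma^{(n)}-\I h_n(w_n),\qquad w_n(\eps^kP)=c\delta\eps^{k\beta}.
\end{equation*}
Since the $h_n$ are uniformly sublinear, the $w_n$ are uniformly bounded, hence equicontinuous. A subsequence converges uniformly to a function $w^c$ which satisfies
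\begin{equation} \label{fLoc}
w^c=\Theta-\I f(w^c)\ \text{ in }\eps^kD,\qquad w^c(\eps^kP)=c\delta\eps^{k\beta}.
\end{equation}
In particular, $w^c$ is $C^1$. Let $K\subset\R^{1+N}$ be the backward cone with vertex $(\bar t,\bar x)$, where $\bar x=(\eps^k(a-b),0,\dots,0)$. Its base lies in $\{|x|\le r/2\}$, so $w^c(t,x_1)$ solves~\eqref{NLW} in $K$ with the initial values $(\varphi_r,\psi_r)$. Lemma~\ref{eExt} extends it to a solution $u^c$. The functions $u^c$ are continuous in $K$ and take distinct values at the vertex. This proves property~\eqref{eMain:d}.

Suppose now that $N=1$ and that there is a family $(u_\sigma)$ of the kind excluded in~\eqref{eMain:t}. For small $\sigma$, the restriction of $u_\sigma$ to $\eps^kD$ solves~\eqref{eChain:d} with $h=\widetilde f$. Lemma~\ref{eChain} then applies for all large $n$. Since $\sigma_n\to0$, continuity at $\sigma=0$ gives $u_0(\eps^kP)=c\delta\eps^{k\beta}$ for every $c\in[-1,1]$, which is absurd. Only Lemma~\ref{eScreen} remains to be proved.

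\begin{proof}[Proof of Lemma~$\ref{eScreen}$]
By symmetry it suffices to treat $D(0,b)$, provided the choices work for all large $\Lambda$ and then all large $\omega$. The constants $C_\Lambda$ below may depend on $\Lambda$, the constants $C$ do not, and none depends on $\omega\ge\pi$, $\gamma$ or $u$.

In $D(0,b)$ we have $-\eta\le\xi\le0$ and
\begin{equation*}
u=A(\xi)+V,\qquad V=\theta_2(\eta)+\sigma-\I H .
\end{equation*}
Let $Y$ be the maximum of $|\I H|$ in $D(0,b)$, so that $|V|\le B+Y$. Since $|H|\le2(1+|u|^p)$, we have $Y\le C+C(\Lambda+Y)^p$. Hence $Y$, $|u|$ and $|H|$ are bounded by $C_\Lambda$, and $V$ is $C_\Lambda$-Lipschitz in $\xi$.

Let $\vartheta=e^{-\pi/\omega}$. Then $0<1-\vartheta\le\pi/\omega$ and $A(\vartheta\xi)=-\vartheta^\beta A(\xi)$. Therefore
\begin{equation} \label{fPair}
|u(\vartheta\xi,\eta)+A(\xi)-V(\xi,\eta)|\le C_\Lambda/\omega .
\end{equation}
Fix $\eta$ and an interval $I\subset[-\eta,0]$. By a change of variables, the integrals over $I$ of $g(u(\xi,\eta))$ and of $g(u(\vartheta\xi,\eta))$ differ by at most $C_\Lambda/\omega$. Let $\nu=1/(2\beta)=(1-p)/4$. Using~\eqref{fPair}, the oddness of $g$ and~\eqref{fGu}, we obtain
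\begin{equation*}
\begin{split}
2\Bigl|\int_Ig(u)\,d\xi\Bigr|
&\le\int_I|g(A+V)-g(A-V)|\,d\xi+C_\Lambda\omega^{-p}\\
&\le4(B+Y)^{p+\nu}\int_{-b}^0|A|^{-\nu}d\xi+C_\Lambda\omega^{-p}.
\end{split}
\end{equation*}
Since $\nu<1$, the integral of $|\sin\omega s|^{-\nu}$ over an interval of length $1$ is bounded uniformly in $\omega\ge\pi$. Thus
\begin{equation} \label{fAnu}
\int_{-b}^0|A|^{-\nu}d\xi=\Lambda^{-\nu}\int_{-\infty}^{\log b}e^{s/2}|\sin\omega s|^{-\nu}ds\le C\Lambda^{-\nu}.
\end{equation}
We integrate in $\eta$ and use $p+\nu<1$ and $|H-g(u)|\le C_\Lambda\gamma$. This yields
\begin{equation*}
Y\le C\Lambda^{-\nu}(1+Y)+C_\Lambda(\omega^{-p}+\gamma).
\end{equation*}
Choosing first $\Lambda$ large, then $\omega$ large and $\gamma$ small, we obtain $Y\le\kappa/9$.
\end{proof}

\section{Proof of Theorem~$\ref{eSign}$} \label{ProofSign}

In this section $p=0$, $\beta=2$ and $g=\sign$. We follow Sections~\ref{Linear}--\ref{ProofMain} and replace each step which used $p>0$. Instead of the inequality in~\eqref{fGam}, we require that
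\begin{equation} \label{fGamz}
|H|\le1,\qquad H=\sign u\ \text{ wherever }\ |u|>\gamma ,
\end{equation}
where $0<\gamma\le\kappa$. In~\eqref{eAmpl:u}, $g(u)$ is replaced by any such $H$.

\medskip
\noindent{\it The linearized equation.}
Now $U(t)=t-t^2/2$ on $[0,2]$ and $\tau=2$, and~\eqref{fTrans} still holds. The potential is the measure $q=2\sum_{j\ge1}\delta_{2j}$. In other words, $J(qy)(z)$ is twice the sum over $j\ge1$ of the integrals of $y\,d\xi$ along $\Pi(z)\cap\{t=2j\}$. In~\eqref{fHill}, $y'$ jumps by $-2y$ at the times $2j$. The matrix which maps $(y,y')(0^+)$ to $(y,y')(2^+)$ is
\begin{equation*}
M_k=\begin{pmatrix}1&0\\-2&1\end{pmatrix}
\begin{pmatrix}\cos2k&k^{-1}\sin2k\\-k\sin2k&\cos2k\end{pmatrix}.
\end{equation*}
Its half-trace is $d_k=\cos2k-k^{-1}\sin2k=-1-\frac23k^2+O(k^4)$. Hence $|d_k|>1$ for small $k\ne0$. Moreover, $|d_k|>1$ implies $\sk_k(\tau)=k^{-1}\sin2k\ne0$, and the propagator over an interval of length at most $\tau$ has norm at most $\exp(C/\langle k\rangle)$. These are the facts from which Lemma~\ref{eHill} was deduced. Lemma~\ref{eRiem} follows as before, the integrals against $q(s)\,ds$ being finite sums.

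\medskip
\noindent{\it Amplification.}
Lemma~\ref{eBase} holds with the same proof. The map~\eqref{fStrip} is still continuous, because $\{v=0\}$ is a null set for every $y\in{\mathcal Y}$.

In Lemma~\ref{eAmpl}, the difference $H-g(v)$ is bounded by $2$ and vanishes unless $|v|\le|w|+\gamma$. By~\eqref{eBase:d}, estimate~\eqref{fStripb} holds for $H-g(v)$ with $m_j+\gamma$ on the right. So we reach~\eqref{fCell} again, which we write
\begin{equation*}
u=U+\widetilde w+e_1,\qquad\widetilde w=s\eps^\beta-J[H-g(U)],\qquad|e_1|+\gamma\le\alpha:=CT^2\eps^{\beta+\frac34}.
\end{equation*}
Fix $z$ and set $m=\alpha+\max_{\Pi(z)}|\widetilde w|$. We claim that, if $m<1/4$, then
\begin{equation} \label{fSignLin}
|J[H-g(U)](z)-J(q\widetilde w)(z)|\le CT^3(m^2+\alpha).
\end{equation}
Indeed, $|U(t)|\ge\frac12\operatorname{dist}(t,2\Z)$. Hence, in $\Pi(z)$, the function $H-g(U)$ vanishes outside the bands $\{|t-2j|\le2m\}$, of which there are at most $CT$. It follows that $\widetilde w$ is $CTm$-Lipschitz in $\Pi(z)$. Each band is a union of segments on which $\xi$ is constant. Consider a segment contained in $\Pi(z)$, and let $\widetilde w_0$ be the value of $\widetilde w$ at its midpoint. On this segment,
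\begin{equation*}
u=(-1)^j(t-2j)+\widetilde w_0+O(Tm^2+\alpha).
\end{equation*}
By~\eqref{fGamz}, $H=\sign((-1)^j(t-2j)+\widetilde w_0)$ except on a subset of length $O(Tm^2+\alpha)$. The integral of $H-g(U)$ over the segment is therefore $2\widetilde w_0+O(Tm^2+\alpha)$. In each band, the segments which meet $\Pi(z)$ without being contained in it correspond to a set of $\xi$ of measure $O(m)$. They contribute $O(m^2)$ to both terms in~\eqref{fSignLin}. Integrating in $\xi$ and summing over the bands, we obtain the claim.

We now define $W$ with $\widetilde w$ in place of $w$. As long as $W(t)\le T^5\delta$, we have $m<1/4$ for $t(z)\le t$. Then~\eqref{fSignLin}, \eqref{eRiem:u} and~\eqref{fEpsb} give
\begin{equation*}
e^{\lambda(T-t(z))}|\widetilde w(z)-s\eps^\beta R(z)|\le C\bigl(T^9\eps^{\frac34}+T^6W(t)^2\bigr).
\end{equation*}
This replaces~\eqref{fBoot}, and the right-hand side is again at most $\delta/2$. The continuity argument is unchanged, and Lemma~\ref{eAmpl} follows since $|e_1|\le\delta/2$.

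\medskip
\noindent{\it The exterior of the light cone.}
In Lemma~\ref{eScreen} we now have $|H|\le1$, so $|V|\le C$. Let $\omega$ be so large that the right-hand side of~\eqref{fPair} is at most $1$. Then $H(\xi,\eta)+H(\vartheta\xi,\eta)=0$ unless $|A(\xi)|\le C$. By~\eqref{fAnu}, the set of these $\xi$ has measure at most $C\Lambda^{-\nu}$. The same change of variables as before gives $Y\le C(\Lambda^{-\nu}+\omega^{-1})$, which proves the lemma.

\medskip
\noindent{\it Conclusion.}
Lemma~\ref{eGam} holds with the same proof, the ninth term being absent. Lemma~\ref{eChain} then holds for every Borel function $h$ such that $|h|\le1$ and $h(u)=\sign u$ for $|u|>\gamma\eps^{2n}$. Taking $h=\sign$, we obtain property~\eqref{eMain:t} of Theorem~\ref{eMain}. Property~\eqref{eMain:u} and the additional regularity of the data follow from~\eqref{fScal}.

For property~\eqref{eMain:d}, we take Lipschitz functions $h_n$ of the above type and extract a subsequence along which $h_n(w_n)$ converges weak-$*$ in $L^\infty$. The limit $u=w^c$ satisfies
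\begin{equation} \label{fIncl}
u=u^0-\I H,\qquad|H|\le1,\qquad H=\sign u\ \text{ a.e. in }\{u\ne0\},
\end{equation}
with $u^0=\Theta$. We show that~\eqref{fIncl} implies $H=0$ a.e. in $\{u=0\}$, whenever $u^0$ is a locally Lipschitz free wave. Recall that the derivative of a Lipschitz function of one variable vanishes a.e. on its zero set. Hence $u_\xi=0$ a.e. in $\{u=0\}$. For almost every $\xi$, the function $\eta\mapsto u_\xi$ is Lipschitz with derivative $-H$. Hence $H=0$ a.e. in $\{u_\xi=0\}$. Thus $H=\sign u$ a.e., and $w^c$ satisfies~\eqref{fLoc}.

To extend $w^c$, we solve~\eqref{fExt} with the source $1_K\sign w^c+1_{\Gamma\setminus K}h_n(u)$, which is Lipschitz in $u$, and let $n\to\infty$. A subsequence converges locally uniformly to a function $u^c$ which is supported in $\Gamma$, equals $w^c$ in $K$, and satisfies~\eqref{fIncl}. It is therefore a solution. It is locally Lipschitz, so $\partial_t|u^c|=(\sign u^c)\,\partial_tu^c$ a.e., and the linear energy identity shows that its energy is constant.

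\section{Proof of Theorem~$\ref{eGen}$} \label{ProofGen}

For $L\ge1$ let $D_L=D(L,L)$. Given $(\varphi,\psi)\in X$, let ${\mathcal S}_L(\varphi,\psi)$ be the set of $u\in C(D_L)$ such that $u=u^0-\I g(u)$. The map $(\varphi,\psi)\mapsto u^0$ is continuous $X\to C(D_L)$. We use the Lipschitz approximations
\begin{equation*}
g_n(u)=u\max\{|u|,1/n\}^{p-1},
\end{equation*}
which converge uniformly to $g$ and satisfy $|g_n(u)-g_n(w)|\le2|u-w|^p$. Sublinearity and Ascoli's theorem give the following compactness property.

\begin{itemize}
\item[(C)] Let $u_n^0\to u^0$ in $C(D_L)$ and $u_n=u_n^0-\I h_n(u_n)$, where $h_n=g$ or $h_n=g_n$. Then a subsequence of $(u_n)$ converges uniformly to an element of ${\mathcal S}_L(\varphi,\psi)$.
\end{itemize}

In particular, ${\mathcal S}_L(\varphi,\psi)$ is nonempty and compact. By~\eqref{fGu} and~\eqref{fGron}, it consists of a single point as soon as it contains some $u$ with $|u|^{p-1}\in L^1(D_L)$.

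\begin{lem} \label{eDense}
For every $L\ge1$, the set of $(\varphi,\psi)$ for which ${\mathcal S}_L(\varphi,\psi)$ is a single point is dense in $X$.
\end{lem}

\begin{proof}
Fix $1<s<1/(1-p)$ and an integer $m\ge2$ such that $12m^{-sp}<1$. Let $\ell_j=m^{-j}$ and $\phi(\xi)=(1-|\xi|)^+$. Let $\zeta_{j,i}$ be independent random variables, uniformly distributed in $[-1,1]$, and set
\begin{equation*}
Z(\xi)=\sum_{j\ge j_0}\ell_j^s\sum_{|i|\le1+L/\ell_j}\zeta_{j,i}\,\phi(\xi/\ell_j-i).
\end{equation*}
The function $Z$ is supported in $[-L-2,L+2]$. Since $s>1$, its Lipschitz norm tends to $0$ as $j_0\to\infty$, uniformly in the $\zeta_{j,i}$. Thus, given any initial values in $X$, the initial values of $u^0+Z(\xi)$ are as close to them as we wish. Let $u_n$ be the solution of $u_n=u^0+Z(\xi)-\I g_n(u_n)$ in $D_L$. We claim that, if $j_0$ is large, then
\begin{equation} \label{fMom}
\sup_n\ \sup_{z\in D_L}{\mathbb E}\,|u_n(z)|^{p-1}<\infty .
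\end{equation}
Assuming this, Fubini's theorem and Fatou's lemma show that $\liminf_n\iint|u_n|^{p-1}<\infty$ almost surely. For such a realization of $Z$, property~(C) and Fatou's lemma give a solution $u$ with $|u|^{p-1}\in L^1(D_L)$, and the lemma follows.

To prove~\eqref{fMom}, we fix $n$ and $z=(\xi,\eta)\in D_L$. We first estimate the effect of one coefficient. Let $0<\ell\le1$, and let $w$ and $\widetilde w$ solve the equation with nonlinearity $g_n$. Suppose that their free parts differ by a function $b(\xi')$ such that $|b|\le\ell^s$ and $b(\xi')=0$ for $\xi'\le\xi-2\ell$. By uniqueness, $w=\widetilde w$ for $\xi'\le\xi-2\ell$. The rest of $D(z)$ has area at most $4L\ell$. Hence $d=\max_{D(z)}|w-\widetilde w|$ satisfies $d\le\ell^s+8L\ell d^p$. Since $s<1/(1-p)$, this implies $d\le C\ell^s$, and then
\begin{equation} \label{fOne}
|w(z)-\widetilde w(z)-b(\xi)|\le C\ell^{1+sp},
\end{equation}
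where $C$ depends only on $p$ and $L$. As $1+sp>s$, we may choose $j_0$ so large that $C\ell_j^{1+sp}\le\ell_{j+1}^s$ for all $j\ge j_0$.

For each $j\ge j_0$, let $i_j$ be an integer closest to $\xi/\ell_j$. Set $\zeta_j=\zeta_{j,i_j}$ and $a_j=\phi(\xi/\ell_j-i_j)\in[1/2,1]$. We condition on all the coefficients other than the $\zeta_j$. For $j\ge j_0-1$, let $F_j$ be the value that $u_n(z)$ takes when $\zeta_{j+1},\zeta_{j+2},\dots$ are replaced by $0$. Then $F_j\to u_n(z)$ as $j\to\infty$, and by~\eqref{fOne}
\begin{equation*}
|F_j-F_{j-1}-a_j\ell_j^s\zeta_j|\le\ell_{j+1}^s .
\end{equation*}
In particular, $|F_j-F_{j-1}|\le2\ell_j^s$, so $|u_n(z)-F_j|\le4\ell_{j+1}^s$. Suppose that $|u_n(z)|\le\ell_{k+1}^s$ for some $k\ge j_0$. Then, for $j_0\le j\le k$, we have $|F_j|\le5\ell_{j+1}^s$ and therefore
\begin{equation*}
|F_{j-1}+a_j\ell_j^s\zeta_j|\le6\ell_{j+1}^s .
\end{equation*}
This confines $\zeta_j$ to an interval of length at most $24m^{-s}$, which is determined by $\zeta_{j_0},\dots,\zeta_{j-1}$. By independence,
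\begin{equation*}
{\mathbb P}\bigl(|u_n(z)|\le\ell_{k+1}^s\bigr)\le(12m^{-s})^{k-j_0+1}.
\end{equation*}
Consequently,
\begin{equation*}
{\mathbb E}\,|u_n(z)|^{p-1}\le\ell_{j_0+1}^{-s(1-p)}+\sum_{k\ge j_0}\ell_{k+2}^{-s(1-p)}(12m^{-s})^{k-j_0+1}.
\end{equation*}
The series is geometric with ratio $12m^{-sp}<1$, which proves~\eqref{fMom}.
\end{proof}

For positive integers $L$ and $j$, let ${\mathcal O}_{L,j}$ be the set of initial values for which the diameter of ${\mathcal S}_L$ in $C(D_L)$ is less than $1/j$. It is open by~(C) and dense by Lemma~\ref{eDense}. By Baire's theorem, ${\mathcal G}=\bigcap_{L,j}{\mathcal O}_{L,j}$ is a dense $G_\delta$ subset of $X$. For $(\varphi,\psi)\in{\mathcal G}$, there is exactly one $u\in C([0,\infty)\times\R)$ such that $u=u^0-\I g(u)$.

Let $w$ be any continuous solution of d'Alembert's equation with initial values in $X$. Since $\I g(w)$ is $C^1$, the pair $(w,w_t)$ is continuous in time with values in $H^1_{\rm loc}\times L^2_{\rm loc}$. The local energy identity on trapezoids gives
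\begin{equation} \label{fTail}
\int_{|x|\ge L+t}e(t,x)\,dx\le\int_{|x|\ge L}e(0,x)\,dx,\qquad e=\frac{w_t^2+w_x^2}{2}+\frac{|w|^{p+1}}{p+1}.
\end{equation}
By the Gagliardo--Nirenberg inequality on half-lines, \eqref{fTail} also controls the $L^2$ norm of $w$ in $\{|x|\ge L+t\}$. Thus the tails of $(w,w_t)$ are small in the norm of $X$, uniformly for bounded $t$ and for initial values in a compact subset of $X$. In particular, $(u,u_t)\in C([0,\infty),X)$, so $u$ is the unique solution.

Finally, let $(u_n)$ be as in the statement of the theorem. By~(C) and uniqueness, $u_n\to u$ uniformly on every $D_L$. Hence $\I g(u_n)\to\I g(u)$ in $C^1(D_L)$, and $(u_n,\partial_tu_n)\to(u,\partial_tu)$ in $C([0,t_0],H^1_{\rm loc}\times L^2_{\rm loc})$. The uniform bound on the tails gives convergence in $C([0,t_0],X)$.

\section{Proof of Corollary~$\ref{eCor}$} \label{ProofCor}

Let $O\subset X$ be open and nonempty. It contains a compactly supported pair $(\varphi,\psi)$. After a translation, we may assume that this pair vanishes for $|x|\le1$. By Theorem~\ref{eMain}~\eqref{eMain:u}, $(\varphi+\varphi_r,\psi+\psi_r)\in O$ for small $r$. These initial values coincide with $(\varphi_r,\psi_r)$ on the base of the cone $K$ of Section~\ref{ProofMain}. Applying Lemma~\ref{eExt} to the functions $w^c$ of~\eqref{fLoc}, we obtain a continuum of solutions with constant energy.

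Now let $N=1$ and $f=g$, and suppose that the flow has a continuous extension $O\to C([0,t_0],X)$. Since ${\mathcal G}$ is dense and limits of solutions are solutions, the extension assigns a solution to every element of $O$. In particular, it gives a continuous family of solutions with initial values $(\varphi+\varphi_r+\sigma\chi_r,\psi+\psi_r)$ for small $\sigma$. The proof of Theorem~\ref{eMain}~\eqref{eMain:t} used only the restrictions of the solutions to $\eps^kD$, where $(\varphi,\psi)$ plays no role. It therefore yields a contradiction.

\begin{thebibliography}{99}

\bibitem{ArodzKT} Arod\'z H., Klimas P. and Tyranowski T.: Compact oscillons in the signum-Gordon model, Phys. Rev. D {\bf 77} (2008), 047701.

\bibitem{BechtoldHR} Bechtold F., Harang F. A. and Rana N.: Non-linear Young equations in the plane and pathwise regularization by noise for the stochastic wave equation, arXiv:2206.05360.

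\bibitem{CatellierG} Catellier R. and Gubinelli M.: Averaging along irregular curves and regularisation of ODEs, Stochastic Process. Appl. {\bf 126} (2016), 2323--2366.

\bibitem{CazenaveH} Cazenave T. and Haraux A.: \'Equations d'\'evolution avec non lin\'earit\'e logarithmique, Ann. Fac. Sci. Toulouse Math. (5) {\bf 2} (1980), 21--51.

\bibitem{CoiculescuP} Coiculescu M. P. and Palasek S.: Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv:2503.14699.

\bibitem{GinibreV} Ginibre J. and Velo G.: The global Cauchy problem for the non linear Klein--Gordon equation, Math. Z. {\bf 189} (1985), 487--505; II, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire {\bf 6} (1989), 15--35.

\bibitem{GuoS} Guo Y. and Strauss W. A.: Instability of periodic BGK equilibria, Comm. Pure Appl. Math. {\bf 48} (1995), 861--894.

\bibitem{JiaS} Jia H. and \v{S}ver\'ak V.: Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. {\bf 268} (2015), 3734--3766.

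\bibitem{JonesMMP} Jones C. K. R. T., Marangell R., Miller P. D. and Plaza R. G.: Spectral and modulational stability of periodic wavetrains for the nonlinear Klein--Gordon equation, J. Differential Equations {\bf 257} (2014), 4632--4703.

\bibitem{Jorgens} J\"orgens K.: Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen, Math. Z. {\bf 77} (1961), 295--308.

\bibitem{Orlicz} Orlicz W.: Zur Theorie der Differentialgleichung $y'=f(x,y)$, Bull. Internat. Acad. Polon. Sci. S\'er. A (1932), 221--228.

\bibitem{QuZ} Qu P. and Zhang M.: Sharp non-uniqueness of weak solutions to the semilinear wave equation, arXiv:2609.15442.

\bibitem{Strauss} Strauss W. A.: On weak solutions of semi-linear hyperbolic equations, An. Acad. Brasil. Ci. {\bf 42} (1970), 645--651.

\bibitem{Vishik} Vishik M.: Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part I, arXiv:1805.09426.

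\end{thebibliography}
\end{document}
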